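\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Weak supersolutions without iteration]{Lower semicontinuity and
pointwise behavior of weak supersolutions: a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of N.~Liao's theorems on weak supersolutions to
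anisotropic elliptic and doubly nonlinear parabolic equations. In the first
part, we show that a supersolution agrees with its lower semicontinuous
regularization at every Lebesgue point. We truncate it at the vertical
translates of one paraboloid, which replaces the De Giorgi iteration by a
differential inequality on a fixed domain. In the second part, the same
estimate shows that the value at every point is determined by past times. It
also yields a mean value property for all exponents, with no appeal to the
expansion of positivity or to a weak Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

Potential theory works with functions that are lower semicontinuous and have a
value at each point. A weak supersolution, on the other hand, is an
equivalence class of measurable functions. To pass from the second notion to
the first one needs a distinguished representative, and the candidate is
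\[
u_*(x):=\essliminf_{y\to x}u(y).
\]
This function is always lower semicontinuous. The problem is to deduce from the
equation that $u_*=u$ almost everywhere.

For elliptic equations of $p$-Laplace type this is classical; see
\cite[Chapter~3]{HKM}. Kuusi \cite{Kuusi} treated the parabolic $p$-Laplace
equation by means of a supremum estimate for subsolutions, and Avelin and
Lukkari \cite{AL} adapted his argument to non-negative supersolutions of the
degenerate porous medium equation. Liao \cite{Liao} showed that a De Giorgi
type lemma is enough. He thereby settled the question for anisotropic elliptic
equations and for signed supersolutions of equations modeled on
\[
\partial_t\big(|u|^{q-1}u\big)=\operatorname{div}\big(|Du|^{p-2}Du\big),
\qquad p>1,\ q>0.
\]
His scheme has since become the standard one; see \cite{BGK,CVV} and, most
recently, \cite{ACC,BG}. Almost all of its work goes into the De Giorgi type
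lemma, which is proved by an iteration over nested cylinders, levels and cutoff
functions.

The {\bf first part} of this note (Section~\ref{S:lsc}) proves
\cite[Theorems~2.1--2.3]{Liao}, under the same hypotheses, without that
iteration. The idea is as follows. Rescale so that $u\ge\mu^-$ in the unit
cube, and take a concave paraboloid $\phi$ that has height $\ell$ at the origin
and lies below $\mu^-$ near the boundary. For every $k\ge0$ the function
$w=(\phi-k-u)_+$ has compact support, so it is a test function as it stands.
The equation bounds its energy by the measure of $[w>0]$, and the $W^{1,1}$
Sobolev inequality turns this into
\[
F\le\gamma\,(-F')^{1+\kappa}\qquad\text{for}\quad F(k)=\int(\phi-k-u)_+ .
\]
Such an $F$ vanishes for $k\ge\gamma|[u<\phi]|^{\kappa}$. Hence
\begin{equation}\label{Eq:idea}
u\ge\phi-\gamma\,|[u<\phi]|^{\kappa}\quad\text{a.e.}
\end{equation}
If the origin is a Lebesgue point and $\ell<u(0)$, the measure on the right
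tends to zero under blow-up, and we obtain $u_*(0)\ge\ell$.

The {\bf second part} (Section~\ref{S:ptwise}) concerns the value of $u_*$ at an
arbitrary point in the parabolic case. By \cite[Theorem~3.1]{Liao}, which
extends an observation of Kinnunen and Lindqvist \cite{KL}, this value can be
read off from cylinders lying strictly in the past. The proof in \cite{Liao}
needs a second iteration, with initial data. Here it is \eqref{Eq:idea} again,
with $\phi$ independent of time: the set $[u<\phi]$ is small simply because the
cylinder is short. We close with the mean value property
\cite[Proposition~3.1]{Liao}; see also Ziemer \cite{Ziemer}. In \cite{Liao} it
is deduced, for $q=1$ or $p=2$, from the expansion of positivity of
\cite{DBGV}. We prove it directly for all $p>1$ and $q>0$. None of the theorems
depends on this last part. Table~\ref{Table} compares the two approaches.

\begin{table}[h]
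\centering\small
\begin{tabular}{lll}
\hline
Problem & In \cite{Liao} & In this note\\ \hline
Lower semicontinuity & De Giorgi iteration & \eqref{Eq:idea}\\
Recovery from the past & Iteration with initial data & \eqref{Eq:idea}\\
Mean value property & Expansion of positivity & \eqref{Eq:idea} and a logarithmic estimate\\ \hline
\end{tabular}
\medskip
\caption{Summary}\label{Table}
\end{table}

The ingredients are not new. The differential inequality is the classical
device for \emph{global} bounds; see Ladyzhenskaya and Ural'tseva
\cite[Chapter~2, \S5]{LU} and compare Stampacchia \cite{St}. Localizing a
global maximum principle with a paraboloid is familiar from the non-divergence
theory of Krylov and Safonov \cite{KS}; see \cite{FS} for a parallel treatment
of linear equations in both forms. Truncations at non-constant levels appear,
within an iteration, in \cite{CCV}, and Tilli \cite{Tilli} used a differential
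inequality in place of De Giorgi's iteration for elliptic equations. The time
derivative is handled by the convexity argument of Alt and Luckhaus
\cite{AltL}. The passage from a measure estimate to semicontinuity at Lebesgue
points is Liao's. Our contribution is to combine these into one estimate from
which his theorems follow at once.

\section{Lower semicontinuity}\label{S:lsc}

Let $\Omega\subset\R^d$ be open, and let $u\in L^1_{\rm loc}(\Omega)$ be locally
essentially bounded below. Given $\alpha_1,\dots,\alpha_d>0$, put
\[
\cQ_\rho(y)=y+\prod_{i=1}^d(-\rho^{\alpha_i},\rho^{\alpha_i}),\qquad
u_*(y)=\lim_{\rho\to0}\essinf_{\cQ_\rho(y)}u .
\]
The function $u_*$ is lower semicontinuous and does not depend on the
$\alpha_i$. Let $\cF$ be the set of Lebesgue points, that is, of those $y$ for
which $u(y)$ is finite and $\fint_{\cQ_\rho(y)}|u-u(y)|\,dx\to0$ as $\rho\to0$.
The cubes are the balls of a metric for which Lebesgue measure is doubling, so
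almost every point belongs to $\cF$ \cite[Theorem~1.8]{Hei}.

For each equation we shall prove the following property.
\begin{quote}
There is $\kappa>0$, and for all numbers $\mu^-<\ell$ there is $\gamma>0$, such
that whenever $\cQ_\rho(y)\Subset\Omega$ and $u\ge\mu^-$ a.e.\ in
$\cQ_\rho(y)$,
\begin{equation}\tag{$\mathfrak P$}\label{P}
u_*(y)\ge\ell-\gamma\left(\frac{|[u<\ell]\cap\cQ_\rho(y)|}{|\cQ_\rho(y)|}\right)^{\kappa}.
\end{equation}
\end{quote}

\begin{lemma}\label{Lm:reduction}
If \eqref{P} holds, then $u_*=u$ on $\cF$.
\end{lemma}

\begin{proof}
Let $y\in\cF$. An essential infimum does not exceed an average, so
$u_*(y)\le u(y)$. For $\ell<u(y)$ the quotient in \eqref{P} tends to zero with
$\rho$ by Chebyshev's inequality, so $u_*(y)\ge\ell$.
\end{proof}

\begin{remark}
The same lines prove the abstract statement \cite[Theorem~2.1]{Liao}. Its
hypothesis is that for $a\in(0,1)$, $M>0$ and a lower bound $\mu^-$ of $u$ in
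$\cQ_\rho(y)$ there is $\nu>0$, independent of $\rho$, such that
$|[u\le\mu^-+M]\cap\cQ_\rho(y)|\le\nu|\cQ_\rho(y)|$ forces $u\ge\mu^-+aM$ a.e.\
in a smaller concentric cube. If $y\in\cF$ and $\mu^-+M<u(y)$, the premise holds
for small $\rho$, so $u_*(y)\ge\mu^-+aM$. Now let $a\uparrow1$ and
$M\uparrow u(y)-\mu^-$. Thus the difficulty lies in verifying such a hypothesis
for supersolutions.
\end{remark}

The next lemma takes the place of the iteration. The theorems need only the
case $\eps=0$.

\begin{lemma}\label{Lm:ODE}
Let $f$ be integrable on a set of finite measure, and put $m(k)=|[f>k]|$. Let
$\Gamma,\kappa>0$ and $\eps\ge0$, and suppose that
\[
\int(f-k)_+\le\Gamma\,m(k)^{1+\kappa}\qquad\text{whenever $k\ge0$ and $m(k)>\eps$.}
\]
Then $m(k_*)\le\eps$ for $k_*=\frac{1+\kappa}{\kappa}\,\Gamma\,m(0)^\kappa$.
\end{lemma}

\begin{proof}
Suppose $m(k_*)>\eps$. On $[0,k_*]$ the function
$F(k)=\int(f-k)_+=\int_k^\infty m$ is then positive and Lipschitz, and
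$-F'=m\ge(F/\Gamma)^{1/(1+\kappa)}$ a.e. Integrating, and using
$F(0)\le\Gamma m(0)^{1+\kappa}$, we reach the contradiction
\[
0<F(k_*)^{\frac\kappa{1+\kappa}}\le F(0)^{\frac\kappa{1+\kappa}}
-\tfrac{\kappa}{1+\kappa}\,\Gamma^{-\frac1{1+\kappa}}k_*\le0.\qedhere
\]
\end{proof}

Below $E\subset\R^N$ is open, $N\ge1$, and $K_\rho=(-\rho,\rho)^N$. We shall use
the Sobolev inequality
\begin{equation}\label{Eq:Sobolev}
\|w\|_{L^{N/(N-1)}}\le\|Dw\|_{L^1}
\end{equation}
for compactly supported $w\in W^{1,1}(\R^N)$, with the $L^\infty$ norm on the
left if $N=1$.

\subsection{An anisotropic elliptic equation}

Consider
\begin{equation}\label{Eq:ell}
\sum_{i=1}^N\partial_{x_i}A_i(x,u,Du)=0\quad\text{in }E,
\end{equation}
where the $A_i$ are Carath\'eodory functions satisfying
\[
A_i(x,u,\xi)\,\xi_i\ge C_o|\xi_i|^{p_i},\qquad |A_i(x,u,\xi)|\le C_1|\xi_i|^{p_i-1}
\]
with $p_i>1$ and $C_o,C_1>0$. A local weak supersolution is a function
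$u\in L^1_{\rm loc}(E)$ with $u_{x_i}\in L^{p_i}_{\rm loc}(E)$ such that
$\sum_i\int A_i(x,u,Du)\,\zeta_{x_i}\,dx\ge0$ for all non-negative
$\zeta\in C^1_c(E)$. We take $\alpha_i=1/p_i$.

\begin{theorem}\label{Thm:ell}
Let $u$ be a local weak supersolution to \eqref{Eq:ell} that is locally
essentially bounded below. Then \eqref{P} holds with $\kappa=1/N$. Hence
$u_*=u$ on $\cF$, and $u_*$ is a lower semicontinuous representative of $u$.
\end{theorem}

\begin{proof}
Translations and the dilations $x_i\mapsto\rho^{1/p_i}x_i$ preserve the class of
equations and the constants $C_o,C_1$ (multiply $A_i$ by $\rho^{1-1/p_i}$). So
we may assume $\cQ_\rho(y)=K_1$. For $k\ge0$ put
\[
\phi=\ell-4(\ell-\mu^-)|x|^2,\qquad w=(\phi-k-u)_+,\qquad m(k)=|[w>0]\cap K_1|.
\]
Since $u\ge\mu^-$, the function $w$ vanishes for $|x|\ge\frac12$. Moreover
$w_{x_i}\in L^{p_i}$, so by mollification $w$ is an admissible test function. On
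$[w>0]$ we have $w_{x_i}=\phi_{x_i}-u_{x_i}$, and Young's inequality gives
\[
A_i\,w_{x_i}\le C_1|u_{x_i}|^{p_i-1}|\phi_{x_i}|-C_o|u_{x_i}|^{p_i}\le\gamma-|w_{x_i}|,
\]
where $\gamma$ depends only on $N,p_i,C_o,C_1$ and $\ell-\mu^-$. Therefore
$\int|Dw|\,dx\le\gamma m(k)$. By H\"older's inequality and \eqref{Eq:Sobolev},
\[
\int w\,dx\le m(k)^{\frac1N}\int|Dw|\,dx\le\gamma\,m(k)^{1+\frac1N}.
\]
Lemma~\ref{Lm:ODE} with $f=\phi-u$ and $\eps=0$ yields
$u\ge\phi-\gamma m(0)^{1/N}$ a.e.\ in $K_1$. Since $\phi$ is continuous,
$\phi(0)=\ell$ and $m(0)\le|[u<\ell]\cap K_1|$, this gives \eqref{P}.
\end{proof}

\subsection{A doubly nonlinear parabolic equation}

Let $p>1$, $q>0$ and $\beta(u)=|u|^{q-1}u$. Consider
\begin{equation}\label{Eq:par}
\partial_t\beta(u)-\operatorname{div}\A(x,t,u,Du)=0\quad\text{in }E_T=E\times(0,T),
\end{equation}
where $\A$ is a Carath\'eodory function satisfying
\[
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
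\]
A local weak supersolution is a function
$u\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(E))$ with
$\beta(u)\in L^1_{\rm loc}(E_T)$ such that
\begin{equation}\label{Eq:weak}
\iint\big[-\beta(u)\,\zeta_t+\A(x,t,u,Du)\cdot D\zeta\big]\,dx\,dt\ge0
\end{equation}
for all non-negative $\zeta\in C^1_c(E_T)$. Neither a sign nor continuity in
time is assumed. Translations and the dilations $(x,t)\mapsto(\rho x,\rho^pt)$
preserve $\beta,C_o,C_1$, so the relevant cubes are the translates of
$\cQ_\rho=K_\rho\times(-\rho^p,\rho^p)$.

With $r=\max\{2,q+1\}$, for every $L>0$ there is $\lambda>0$ such that
\begin{equation}\label{Eq:beta}
\lambda(b-a)^{r-1}\le\beta(b)-\beta(a)\le\lambda^{-1}\qquad\text{for }-L\le a\le b\le L.
\end{equation}
Indeed, the difference is at least $2^{1-q}(b-a)^q$ if $q\ge1$, and at least
$qL^{q-1}(b-a)$ if $q<1$. The next two statements use only that $\beta$ is
continuous, is strictly increasing and satisfies \eqref{Eq:beta}.

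Let $Q=K\times(T_1,T_2)\Subset E_T$, where $K$ is an open cube, and let
$u\ge-L$ a.e.\ in $Q$. We call $\phi\in C^1(\overline Q)$ a \emph{barrier} if
$\phi\le L$, and $\phi\le u$ a.e.\ outside $K'\times(T_1,T_2)$ for some compact
$K'\subset K$. No differential inequality is required of $\phi$. A
\emph{Lebesgue instant} is a Lebesgue point of the map
$t\mapsto\beta(u(\cdot,t))\in L^1(K)$; almost every $t$ is one. Finally, put
\[
G(a,b)=\int_{-\infty}^b\big(\beta(\tau)-\beta(a)\big)_+\,d\tau .
\]

\begin{proposition}\label{Prop:energy}
Let $u$ be a local weak supersolution to \eqref{Eq:par} with $u\ge-L$ in $Q$,
and let $\phi$ be a barrier. Then, with $\gamma=\gamma(p,C_o,C_1)$,
\begin{equation}\label{Eq:energy}
\begin{aligned}
\frac{d}{dt}\int_KG(u,\phi)\,dx&+\frac{C_o}2\int_{K\cap[u<\phi]}|Du|^p\,dx\\
&\le\int_{K\cap[u<\phi]}\Big[\gamma|D\phi|^p+\big(\beta(\phi)-\beta(u)\big)\phi_t\Big]dx
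\end{aligned}
\end{equation}
in the sense of distributions on $(T_1,T_2)$. The inequality may be integrated
between any two Lebesgue instants.
\end{proposition}

\begin{proof}
Let $w=(\phi-u)_+$ and $0\le\chi\in C_c^\infty(T_1,T_2)$. For small $h>0$ the
function $\zeta=\frac1h\int_t^{t+h}\chi w\,d\tau$ is non-negative and has
compact support in $Q$, with $\zeta_t\in L^\infty$ and $D\zeta\in L^p$. By
mollification it is admissible in \eqref{Eq:weak}. Comparing the integrands
that define $G$, for $\tau>a$ and for $\tau\le a$, we see that
\[
(b-a)_+\big(\beta(a)-\beta(a')\big)\le G(a',b)-G(a,b)\qquad\text{for all }a,a',b\in\R.
\]
Hence, suppressing $x$ and shifting the time variable twice,
\begin{align*}
-\iint\beta(u)\,\zeta_t
&=\frac1h\iint\chi(t)\,w(t)\big[\beta(u(t))-\beta(u(t-h))\big]\\
&\le\frac1h\iint\chi(t)\big[G(u(t-h),\phi(t))-G(u(t),\phi(t))\big]\\
&=\frac1h\iint\big[\chi(t+h)\,G(u(t),\phi(t+h))-\chi(t)\,G(u(t),\phi(t))\big].
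\end{align*}
As $h\to0$ the last line tends to
$\iint\big[\chi'G(u,\phi)+\chi\,(\beta(\phi)-\beta(u))_+\phi_t\big]$ by bounded
convergence, while $D\zeta\to\chi Dw$ in $L^p$. On $[u<\phi]$, Young's
inequality gives
\[
\A\cdot Dw=\A\cdot(D\phi-Du)\le\gamma|D\phi|^p-\tfrac12C_o|Du|^p,
\]
and \eqref{Eq:energy} follows. For $a\ge-L$ and $b\le L$, $G(a,b)$ is a
Lipschitz function of $(\beta(a),b)$. So every Lebesgue instant is a Lebesgue
point of $t\mapsto\int_KG(u,\phi)\,dx$, which gives the last assertion.
\end{proof}

We can now prove the parabolic form of \eqref{Eq:idea}.

\begin{lemma}\label{Lm:max}
In the setting of Proposition~\ref{Prop:energy}, let
$|D\phi|+|\phi_t|\le\Lambda$ and let $s$ be a Lebesgue instant. Put
$\kappa=1/(N+r)$ and
\[
m(k)=\big|[u<\phi-k]\cap\big(K\times(s,T_2)\big)\big|,\qquad
\eps=\big|[u(\cdot,s)<\phi(\cdot,s)]\cap K\big|.
\]
Then $m\big(\gamma\,m(0)^\kappa\big)\le\eps$. In particular, if
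$u(\cdot,s)\ge\phi(\cdot,s)$ a.e.\ in $K$, then
\begin{equation}\label{Eq:max}
u\ge\phi-\gamma\,m(0)^\kappa\quad\text{a.e.\ in }K\times(s,T_2).
\end{equation}
The constant $\gamma$ depends only on $N,p,C_o,C_1,r,\lambda,L,\Lambda$, and not
on $Q$ or $s$.
\end{lemma}

\begin{proof}
Let $k\ge0$ with $m(k)>\eps$, and put $w=(\phi-k-u)_+$. By \eqref{Eq:beta},
\[
\frac\lambda r\,w^r\le G(u,\phi-k)\le\frac{2L}\lambda\,\mathbf 1_{[w>0]}.
\]
Also $|Dw|\le(\Lambda+1+|Du|^p)\mathbf 1_{[w>0]}$. We apply \eqref{Eq:energy} to
the barrier $\phi-k$ and integrate from $s$. The integrand on the right is
bounded, so
\[
\esssup_{s<t<T_2}\int_Kw^r\,dx+\iint|Dw|\,dx\,dt\le\gamma\big(\eps+m(k)\big)\le2\gamma\,m(k),
\]
where double integrals are over $K\times(s,T_2)$. H\"older's inequality and
\eqref{Eq:Sobolev} on each time slice give
\[
\iint w^{1+\frac rN}\,dx\,dt
\le\int_s^{T_2}\Big(\int_K|Dw|\,dx\Big)\Big(\int_Kw^r\,dx\Big)^{\frac1N}dt
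\le\gamma\,m(k)^{1+\frac1N}.
\]
By H\"older's inequality once more,
\[
\iint w\,dx\,dt\le\Big(\gamma\,m(k)^{1+\frac1N}\Big)^{\frac N{N+r}}m(k)^{\frac r{N+r}}
\le\gamma\,m(k)^{1+\kappa}.
\]
Now apply Lemma~\ref{Lm:ODE} to $f=\phi-u$.
\end{proof}

\begin{theorem}\label{Thm:par}
Let $u$ be a local weak supersolution to \eqref{Eq:par} that is locally
essentially bounded below. Then \eqref{P} holds with $\kappa=1/(N+r)$. Hence
$u_*=u$ on $\cF$, and $u_*$ is a lower semicontinuous representative of $u$.
\end{theorem}

\begin{proof}
After rescaling, the cube in \eqref{P} is $\cQ_1=K_1\times(-1,1)$. The
paraboloid
\[
\phi=\ell-4(\ell-\mu^-)\big(|x|^2+t^2\big)
\]
is at most $\mu^-$ where $|x|\ge\frac12$ or $t\le-\frac12$. So \eqref{Eq:max}
holds with $L=|\ell|+|\mu^-|$ and any Lebesgue instant $s\in(-1,-\frac12)$.
Since $\phi(0,0)=\ell$ and $m(0)\le|[u<\ell]\cap\cQ_1|$, this gives \eqref{P}.
\end{proof}

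\begin{remark}
We use the energy inequality at non-constant levels. So our argument concerns
supersolutions, whereas the iteration also applies to De Giorgi classes defined
through constant levels only, as in \cite{ACC}.
\end{remark}

\section{Pointwise behavior}\label{S:ptwise}

For $\theta>0$ let $Q'_\rho(\theta)=K_\rho\times(-2\theta\rho^p,-\theta\rho^p)$.
The results of this section are written in \cite{Liao} with a limit in $\rho$.
We do not presuppose that this limit exists, and prove them for the upper and
the lower limit alike.

\begin{theorem}\label{Thm:ptwise}
Let $u$ be a local weak supersolution to \eqref{Eq:par} that is locally
essentially bounded below. Then for every $(x,t)\in E_T$,
\[
u_*(x,t)=\inf_{\theta>0}\,\liminf_{\rho\to0}\,\essinf_{(x,t)+Q'_\rho(\theta)}u
=\inf_{\theta>0}\,\limsup_{\rho\to0}\,\essinf_{(x,t)+Q'_\rho(\theta)}u .
\]
In particular,
\[
u_*(x,t)=\essliminf_{(y,s)\to(x,t),\ s<t}u(y,s).
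\]
\end{theorem}

\begin{proof}
Move the point to the origin. By the definition of $u_*$, each right-hand side
is at least $\mu:=u_*(0,0)$. So we may assume $\mu<\infty$. Given $\ell>\mu$, it
suffices to find $\theta$ such that $\essinf_{Q'_\rho(\theta)}u<\ell$ for all
small $\rho$.

Fix $\cQ_R\Subset E_T$ and a lower bound $\mu^-$ for $u$ in $\cQ_R$. Suppose
that $u\ge\ell$ a.e.\ in $Q'_\rho(\theta)$ for some $\rho\le R$ and
$\theta<\frac12$, and rescale to $\rho=1$. On $K_1\times(-2\theta,\theta)$ take
the barrier $\phi=\ell-4(\ell-\mu^-)|x|^2$. It lies below $u$ at any Lebesgue
instant $s\in(-2\theta,-\theta)$. Bounding $m(0)$ in \eqref{Eq:max} by the
measure of the whole cylinder, we get
\[
\mu\ge\ell-\gamma\,(3\cdot2^N\theta)^\kappa,
\]
with $\gamma$ independent of $\rho$ and $\theta$. This is false for small
$\theta$.
\end{proof}

\subsection{A mean value property}

\begin{proposition}\label{Prop:mean}
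Let $p>1$ and $q>0$, let $u$ be as in Theorem~\ref{Thm:ptwise}, and let
$u_*(x,t)<\infty$. Then
\[
\inf_{\theta>0}\,\limsup_{\rho\to0}\fint_{(x,t)+Q'_\rho(\theta)}
\min\big\{|u-u_*(x,t)|,1\big\}\,dy\,ds=0 .
\]
If $u$ is locally bounded, the same therefore holds at every point with the
integrand $|u-u_*(x,t)|$.
\end{proposition}

Move the point to the origin, and put
\[
\mu=u_*(0,0),\qquad v(x,t)=u(\rho x,\rho^pt)-\mu .
\]
Then $v_*(0,0)=0$, and the negative part of $v$ tends to zero in $L^\infty$ on
bounded sets as $\rho\to0$. So it is enough to find, for each $\eta\in(0,1)$, a
number $\theta>0$ such that
\begin{equation}\label{Eq:goal}
|[u>\mu+\eta]\cap Q'_\rho(\theta)|\le\eta\,|Q'_\rho(\theta)|\qquad\text{for all small }\rho.
\end{equation}

We shall rescale the values of $v$ as well. Let $\bar q=q$ if $\mu=0$ and
$\bar q=1$ otherwise. For $k>0$ put
\[
\sigma=\bar q+1-p,\qquad\beta_k(a)=k^{-\bar q}\big(\beta(\mu+ka)-\beta(\mu)\big).
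\]
Then $v(x,k^\sigma t)/k$ is a supersolution to an equation of the form
\eqref{Eq:par}, with $\beta_k$ in place of $\beta$ and the same $C_o,C_1$. If
$\mu=0$, all $\beta_k$ equal $\beta_0:=\beta$. Otherwise $\beta_k$ converges in
$C^1[-1,1]$ to $\beta_0(a):=\beta'(\mu)a$ as $k\to0$. In both cases there is
$k_*>0$ such that the $\beta_k$ with $k\le k_*$ satisfy \eqref{Eq:beta} for
$L=1$ with a common $\lambda$. From now on, constants depend only on
$N,p,q,C_o,C_1,\mu$. The radius $\rho$ is chosen last, and is as small as the
other parameters require.

\begin{lemma}\label{Lm:slice}
There are constants $\delta,\nu>0$ such that, for $k\le k_*$ and small $\rho$,
\[
|[v(\cdot,s)<k]\cap K_1|\ge\nu\qquad\text{for a.e. }s\in I_k:=(-2\delta k^\sigma,-\delta k^\sigma).
\]
\end{lemma}

\begin{proof}
For small $\rho$ we have $z:=v(x,k^\sigma t)/k\ge-1$ in $\cQ_1$. We apply
Lemma~\ref{Lm:max} to $z$ twice, on $K_1\times(-2\delta,\delta)$, with a
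Lebesgue instant $s\in(-2\delta,-\delta)$.

First take the barrier $\phi=1-8|x|^2$, and fix $\delta<\frac12$ so small that
$\gamma(3\cdot2^N\delta)^\kappa\le\frac12$. This gives
\[
\big|[z<\phi-\tfrac12]\cap\big(K_1\times(s,\delta)\big)\big|\le\eps:=|[z(\cdot,s)<1]\cap K_1|.
\]
Next take the barrier $\phi-\frac12-2t^2/\delta^2$. It is below $-1$ at time
$s$, and for it $m(0)\le\eps$. By \eqref{Eq:max},
$0=z_*(0,0)\ge\frac12-\gamma\eps^\kappa$, which bounds $\eps$ from below.
\end{proof}

Fix $\psi\in C^1(\R^N;[-1,1])$ equal to $1$ in $K_1$ and to $-1$ outside
$K_{3/2}$. Define $G_k$ from $\beta_k$ as $G$ was defined from $\beta$, and put
\[
e_k(t)=\int_{K_2}G_k(v/k,\psi)\,dx=k^{-\bar q-1}\int_{K_2}G(\mu+v,\mu+k\psi)\,dx .
\]
Let $k\le k_*$. On any bounded time interval we have $v\ge-k$ in $K_2$ for small
$\rho$. Then $0\le e_k\le\gamma$, and $\mu+k\psi$ is a barrier for $\mu+v$.
Dividing \eqref{Eq:energy} by $k^p$ gives
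\begin{equation}\label{Eq:ek}
k^\sigma e_k'+\frac{C_o}{2k^p}\int_{K_1\cap[v<k]}|Dv|^p\,dx\le\gamma .
\end{equation}
In particular $e_k$ has bounded variation, and we use its right-continuous
representative. The next lemma is De Giorgi's shrinking argument in logarithmic
form.

\begin{lemma}\label{Lm:shrink}
Let $n\ge1$ be an integer, let $2^nk\le k_*$, and put
\[
S(k)=\sum_{i=1}^n2^{i\sigma}\big[e_{2^ik}(-2\delta k^\sigma)-e_{2^ik}(-\delta k^\sigma)\big].
\]
Then, for small $\rho$,
\[
\fint_{I_k}|[v(\cdot,t)>2^nk]\cap K_1|\,dt\le\gamma\,n^{-p}\big(n+S(k)_+\big).
\]
\end{lemma}

\begin{proof}
Let $f=\log_2\min\{\max\{v/k,1\},2^n\}$. By Lemma~\ref{Lm:slice}, for a.e.\
$t\in I_k$ the function $f(\cdot,t)$ vanishes on a subset of $K_1$ of measure at
least $\nu$. For such functions the Poincar\'e inequality
$\int_{K_1}f^p\le\gamma(N,p,\nu)\int_{K_1}|Df|^p$ holds. Therefore
\[
n^p\,|[v(\cdot,t)>2^nk]\cap K_1|\le\gamma\int_{K_1}|Df|^p\,dx
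\le\gamma\sum_{i=1}^n\frac1{(2^ik)^p}\int_{K_1\cap[v<2^ik]}|Dv|^p\,dx .
\]
Average over $I_k$, which has length $\delta k^\sigma$, and use \eqref{Eq:ek} at
the levels $2^ik$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Prop:mean} when $\sigma\le0$}
Here $S(k)\le\gamma n$, so the bound in Lemma~\ref{Lm:shrink} is
$\gamma n^{1-p}$. Choose $n$ so that this is at most $\eta$, and then $k$ with
$2^nk\le\min\{\eta,k_*\}$. We obtain \eqref{Eq:goal} with
$\theta=\delta k^\sigma$.\qed

\subsubsection{Proof of Proposition~\ref{Prop:mean} when $\sigma>0$}
Now the weights $2^{i\sigma}$ are large, and we compensate by averaging over many
dyadic time intervals. This is a discrete counterpart of the exponential change
of time in \cite[Chapter~4]{DBGV}.

Fix $n$ and an integer $J\ge2^{n\sigma}$. We write $o(1)$ for any quantity such
that $\lim_{k\to0}\limsup_{\rho\to0}|o(1)|=0$. For $0\le j\le J$ put
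\[
k_j=2^{-j/\sigma}k,\qquad t_j=-2\delta k_j^\sigma .
\]
Thus $I_{k_j}=(t_j,t_{j+1})$ for $j<J$, and $t_0=o(1)$.

As $k\to0$, $G_k\to G_0$ uniformly on $[-1,\infty)\times[-1,1]$. So for each of
the finitely many levels $l=2^ik_j$,
\[
e_l(t)=\int_{K_2}G_0(v_+/l,\psi)\,dx+o(1)\qquad\text{uniformly for a.e. }t\in(-1,0).
\]
The integral is non-decreasing in $l$. Hence
$e_{2^ik_{j+1}}\le e_{2^ik_j}+o(1)$, and by right continuity this holds at every
point of $(-1,0)$. The following sum therefore telescopes:
\[
\sum_{j=0}^{J-1}S(k_j)
\le\sum_{i=1}^n2^{i\sigma}\sum_{j=0}^{J-1}\big[e_{2^ik_j}(t_j)-e_{2^ik_{j+1}}(t_{j+1})\big]+o(1)
\le\gamma nJ+o(1).
\]
For small $k$ and $\rho$, some $j$ thus has $S(k_j)\le\gamma n$. Since
$k_j\le k$, Lemma~\ref{Lm:shrink} provides a Lebesgue instant $t\in(t_0,0)$ with
\begin{equation}\label{Eq:good}
|[v(\cdot,t)>2^nk]\cap K_1|\le\gamma\,n^{1-p}.
\end{equation}

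This instant depends on $\rho$, so we carry the information back to a fixed
interval. On $K_1\times(-1,0)$ take the barrier $\phi=\mu+\psi(2x)$ for $\mu+v$,
and put
\[
g(x,a)=G(\mu,\phi(x))-G(\mu+a,\phi(x)),\qquad H(\tau)=\int_{K_1}g\big(x,v(x,\tau)\big)\,dx .
\]
By \eqref{Eq:energy}, $H'\ge-\gamma$. For $a\ge-1$ the function $g$ is bounded,
uniformly continuous and non-decreasing in $a$, with $g(x,0)=0$. For
$x\in K_{1/2}$ we have
$g(x,\eta)=c_\eta:=G(\mu,\mu+1)-G(\mu+\eta,\mu+1)>0$. So at every Lebesgue
instant $s\in(2t_0,t_0)$,
\[
c_\eta\,|[v(\cdot,s)>\eta]\cap K_{1/2}|\le H(s)+o(1)\le H(t)+o(1)\le\gamma\,n^{1-p}+o(1).
\]
The three steps use, in turn, $v\ge-o(1)$, the bound $t-s\le2|t_0|$, and
\eqref{Eq:good}. Choose $n$ large, and then $k$ small, so that the right-hand
side is at most $c_\eta\eta\,|K_{1/2}|$ for all small $\rho$. In the original
variables $K_{1/2}\times(2t_0,t_0)$ is $Q'_{\rho/2}(2^p|t_0|)$. Hence
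\eqref{Eq:goal} holds with $\theta=2^p|t_0|$.\qed

\begin{remark}
If $\sigma=0$, for instance if $p=2$ and $q=1$, then $\theta=\delta$ serves for
every $\eta$. The infima in Theorem~\ref{Thm:ptwise} and
Proposition~\ref{Prop:mean} are then attained.
\end{remark}

\begin{remark}
For $q=1$ and $p\ge2$, it is observed in \cite[\S3.2.2]{Liao} that the weak
Harnack inequality gives the untruncated mean value property for unbounded
supersolutions too. We do not reprove that supplement.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AltL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic
differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{ACC} P. Ambrosio, S. Ciani and G. Cupini, \emph{Widely degenerate
anisotropic diffusion: local boundedness and semicontinuity}, arXiv:2604.20597.

\bibitem{AL} B. Avelin and T. Lukkari, \emph{Lower semicontinuity of weak
supersolutions to the porous medium equation}, Proc. Amer. Math. Soc. 143
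(2015), 3475--3486.

\bibitem{BGK} A. Banerjee, P. Garain and J. Kinnunen, \emph{Lower
semicontinuity and pointwise behavior of supersolutions for some doubly
nonlinear nonlocal parabolic $p$-Laplace equations}, arXiv:2101.10042.

\bibitem{BG} S. Biswas and P. Garain, \emph{On the regularity theory for mixed
local and nonlocal weighted quasilinear elliptic equations}, arXiv:2608.02557.

\bibitem{CCV} L. Caffarelli, C.~H. Chan and A. Vasseur, \emph{Regularity theory
for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011),
849--869.

\bibitem{CVV} S. Ciani, V. Vespri and M. Vestberg, \emph{Boundedness,
ultracontractive bounds and optimal evolution of the support for doubly
nonlinear anisotropic diffusion}, arXiv:2306.17152.

\bibitem{DBGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's
Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

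\bibitem{FS} E. Ferretti and M.~V. Safonov, \emph{Growth theorems and Harnack
inequality for second order parabolic equations}, Contemp. Math. 277 (2001),
87--112.

\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces},
Springer, 2001.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford University Press,
1993.

\bibitem{KL} J. Kinnunen and P. Lindqvist, \emph{Pointwise behaviour of
semicontinuous supersolutions to a quasilinear parabolic equation}, Ann. Mat.
Pura Appl. 185 (2006), 411--435.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of
solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk
SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Kuusi} T. Kuusi, \emph{Lower semicontinuity of weak supersolutions to
nonlinear parabolic equations}, Differential Integral Equations 22 (2009),
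1211--1222.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, \emph{Linear and
Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Liao} N. Liao, \emph{Regularity of weak supersolutions to elliptic and
parabolic equations: lower semicontinuity and pointwise behavior}, J. Math.
Pures Appl. 147 (2021), 179--204. Numbering refers to arXiv:2011.03944.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus}, Ann.
Inst. Fourier 15 (1965), 189--258.

\bibitem{Tilli} P. Tilli, \emph{Remarks on the H\"older continuity of solutions
to elliptic equations in divergence form}, Calc. Var. Partial Differential
Equations 25 (2006), 395--401.

\bibitem{Ziemer} W.~P. Ziemer, \emph{Interior and boundary continuity of weak
solutions of degenerate parabolic equations}, Trans. Amer. Math. Soc. 271
(1982), 733--748.

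\end{thebibliography}

\end{document}
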